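# Noncrossing and nonnesting partitions of classical types are two numberings of one forest

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained construction of type-preserving bijections between noncrossing and nonnesting partitions of types $B$, $C$ and $D$. The positive half of a signed partition is a numbered forest of binary trees. The bijection moves at most two trees and renumbers the nodes with a queue instead of a stack. The same forests give a bijection asked for by Kim, between nonnesting partitions of type $B$ and pointed nonnesting partitions of type $A$.

## 1. Introduction

### Definitions

Write $[m]=\{1,\dots,m\}$. In types $B_n$ and $C_n$, put $m=n$ and take the ground set $\pm[m]$. In type $D_n$ ($n\ge2$), put $m=n-1$ and add two more points $o$ and $-o$.

A *signed partition* is a partition of the ground set that is invariant under negation and has at most one block with $B=-B$, the *zero block*. In type $D$ the zero block, if present, must properly contain $\{o,-o\}$. The *type* of a signed partition is the multiset of sizes $|B|$, one for each pair $\{B,-B\}$ of nonzero blocks.

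**Noncrossing partitions.** Place $1,\dots,m,-1,\dots,-m$ clockwise and equally spaced on a circle. In type $D$, place $\pm o$ at the centre. A signed partition is *noncrossing* if distinct blocks have disjoint convex hulls, except that the hulls of the blocks of $o$ and $-o$ may share the centre.

**Nonnesting partitions.** Order the points as $-m<\dots<-1<1<\dots<m$. Between $-1$ and $1$ insert the following *middle points*:

- in type $C$, none;
- in type $B$, a point $0$, which joins the zero block if there is one;
- in type $D$, the two points $\pm o$, incomparable with each other.

An *arc* is a pair $a<b$ in one block with no point of that block strictly between them. A signed partition is *nonnesting* if it has no arcs $(a,d)$ and $(b,c)$ with $a<b<c<d$.

Up to the names of the points, these are the standard models [3, 4, 7, 11]. The arcs $(a,b)$ of a nonnesting partition give the roots $e_b-e_a$ of the corresponding antichain in the root poset, where $e_{-x}=-e_x$ and $e_0=0$. We write $\mathrm{NC}(X)$ and $\mathrm{NN}(X)$ for the two families.

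A permutation $u$ of $[m]$ acts on signed partitions through $u(-x)=-u(x)$ and $u(\pm o)=\pm o$.

> **Theorem.** For each $X\in\{B_n,C_n,D_n\}$ there is an explicit type-preserving bijection $\Phi:\mathrm{NC}(X)\to\mathrm{NN}(X)$. More precisely, $\Phi(\pi)=u(\pi)$ for a permutation $u$ of $[m]$ that depends on $\pi$.

Since $u$ lies in the Weyl group, $\Phi$ also preserves Weyl group orbits. In type $D$ these are finer than types.

### Previous work

Athanasiadis [3] proved that the two families are equidistributed by type in types $A$, $B$ and $C$, with a bijection in type $A$. Athanasiadis and Reiner [4] proved equidistribution in type $D$. I know of two direct constructions of type-preserving bijections in types $B$, $C$ and $D$.

- Fink and Iriarte Giraldo [7] gave the first. For each type in turn, they define a list of statistics built from positions and sizes of blocks. They then show that these statistics parametrize both families.
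- Kim [10] encodes each family by marked partitions of type $A$ and composes up to five bijections. These include Athanasiadis's bijection, a rearrangement of components, and an involution that exchanges "nonnested" and "nonaligned" blocks. The involution is built from two recursive decompositions. The type is tracked by a separate formula for each family, with four cases on each side in type $D$.

One can also connect both families to orbits on a finite torus, using parking spaces and affine Weyl groups [1, 13]. The bijections of [2, 6, 12] are designed to preserve other structure.

### What is new

We attach a forest to a partition by a rule that is the same on the noncrossing and nonnesting sides. This simplifies the proof in three ways.

1. Every forest occurs on both sides. There are no admissible values of statistics to compare, and trees may be reordered freely. Neither Kim's involution nor the type $A$ theorem is needed.
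2. The bijection only relabels points, so there is nothing to check about types.
3. The points $\pm o$ stay in their blocks, so type $D$ needs no separate construction.

The proof consists of two lemmas and uses no outside result. It produces its own bijections rather than re-deriving the particular maps of [7] or [10]. Section 5 uses the same forests to answer the question that closes [10].

Some ingredients are known. Cutting a signed partition in half is used in [7, 10, 12], and Lemma 2 is a uniform version of the descriptions in [10, §4]. The principle that a stack avoids crossings and a queue avoids nestings is standard, both for partitions [9, 12] and for layouts of trees [8].

## 2. Halves and forests

A *half* is a partition of $[m]$ in which each block is declared *open* or *closed*. We always list the open blocks as $A_1,\dots,A_k$, with minima $r_1<\dots<r_k$. The *arcs* of a half are the pairs of consecutive elements of a block, together with the pairs $(0,r_i)$.

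For $a<b<c<d$, arcs $(a,c),(b,d)$ form a *crossing*, and arcs $(a,d),(b,c)$ form a *nesting*. A half is *noncrossing* if it has no crossing, and *nonnesting* if it has no nesting.

In a *binary tree*, each node has at most one left child and at most one right child. A *branch* is a maximal path along left-child edges. A *forest* is a sequence $(T_0,T_1,\dots,T_k)$ of binary trees, with $k\ge0$, in which only $T_0$ may be empty.

Every half defines a forest on the node set $[m]$:

> The left child of $x$ is the next element of its block, if there is one. The right child of $x$ is $x+1$, if $x+1$ is the minimum of a closed block.

Each node has at most one parent, and that parent is smaller. The nodes without a parent are $r_1,\dots,r_k$, and also $1$ if its block is closed. Let $T_i$ be the tree rooted at $r_i$. Let $T_0$ be the tree rooted at $1$ if the block of $1$ is closed, and empty otherwise. The blocks of the half are the branches of this forest, and the open blocks are the branches that start at the roots of $T_1,\dots,T_k$.

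**Lemma 1.** *A forest with $m$ nodes has exactly one numbering by $[m]$ that makes it the forest of a noncrossing half. It also has exactly one that makes it the forest of a nonnesting half.*

*Proof.* Every branch starts at a root or at a right child. Hence a numbering makes the forest into the forest of a half exactly when

1. the root of $T_0$, if any, gets $1$, and the right child of node $x$, if any, gets $x+1$;
2. left children come after their parents, and the roots of $T_1,\dots,T_k$ come in this order.

Assign the numbers $1,2,\dots,m$ in turn. When (1) does not dictate the next node, we must choose a *waiting* node. This means an unnumbered left child of a numbered node, or an unnumbered root of one of $T_1,\dots,T_k$. A waiting node then exists: take any unnumbered node with no unnumbered ancestor.

Each waiting node will be the right end of an arc whose left end is already known. That left end is the number of its parent, or $0$ for a root. Call it the *key* of the node.

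Suppose we choose $v$ while $w$ is also waiting. Their arcs cross if $v$ has the smaller key, and nest if $v$ has the larger key. Every crossing or nesting on points $a<b<c<d$ arises in this way, at the moment when $c$ is assigned.

So the half is noncrossing exactly when we always choose a largest key, and nonnesting exactly when we always choose a smallest key. Only roots can have equal keys, and (2) breaks those ties. ∎

We call these the *stack numbering* (largest key first) and the *queue numbering* (smallest key first).

## 3. Gluing a half to its negative

The *half of a signed partition* $\pi$ consists of the nonempty sets $B\cap[m]$ for $B\in\pi$. Such a set is open if it is not all of $B$.

Call an open block $A_i$ *central* if its block in $\pi$ is the zero block or contains $o$ or $-o$. There is at most one central block in types $B$ and $C$, and there are at most two in type $D$. If $A_i$ is not central, its block in $\pi$ is $A_i\cup-A_j$ for some $j\neq i$. We then call $A_i$ and $A_j$ *partners*.

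Write $P'$ for the partner of $P$. We consider two forms of the list $A_1,\dots,A_k$, with the central blocks in the middle or at the end:

$$P_1,\dots,P_t,\ \text{central blocks},\ P_t',\dots,P_1' \tag{M}$$

$$P_1,\dots,P_t,\ P_t',\dots,P_1',\ \text{central blocks}. \tag{E}$$

**Lemma 2.** *Let $\pi$ be a signed partition.*

*(a) $\pi$ is noncrossing if and only if its half is noncrossing and its list has the form* (M).

*(b) $\pi$ is nonnesting if and only if its half is nonnesting and its list has the form* (M) *in type $C$, or* (E) *in types $B$ and $D$.*

*Proof of (a).* If the clockwise interval from $x$ to $y$ is shorter than a semicircle, call its convex hull the *cap* $[x,y]$. A cap contains neither the centre nor two opposite points, and its complement in the disc is convex.

Let $\pi$ be noncrossing. If $x$ and $y$ lie in one block, then any other block that meets the cap $[x,y]$ lies inside it. Otherwise its hull would meet the chord $xy$.

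A crossing $(a,c),(b,d)$ in the half would violate this for the cap $[b,d]$. Indeed, the block of $c$ contains $a$ if $a>0$, and a point outside $[m]$ if $a=0$. So the half is noncrossing.

Now let $A_i$ and $A_j$ be partners with $i<j$, and consider the cap $[r_j,-r_i]$. Apart from its ends, the points $\pm r_l$ in it are
$$r_{j+1},\dots,r_k,\ -r_1,\dots,-r_{i-1}.$$
Their blocks lie in the cap, so each of them has the form $A_l\cup-A_{l'}$ with $l>j$ and $l'<i$. Thus $A_{j+1},\dots,A_k$ are the partners of $A_1,\dots,A_{i-1}$ in some order. It follows that $i+j=k+1$, and that every central block is listed between $A_i$ and $A_j$. This is (M).

Conversely, let the half be noncrossing, with a list of the form (M). If a block of the half has a point under an arc of another block, then it is closed and lies entirely under that arc. Otherwise one of its arcs would cross that arc. This has two consequences.

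First, let $K$ be a closed block. Any other block of $\pi$ either misses the cap $[\min K,\max K]$, or lies in a smaller cap that misses $K$. So the hulls of $K$ and $-K$ meet no other hull, and we may discard all such blocks.

Second, the sets $A_1,\dots,A_k,-A_1,\dots,-A_k$ occupy disjoint intervals of the circle, in this order. For $i\le t$, let $Q_i$ be the block $A_{k+1-i}\cup-A_i$. The cap $[r_{k+1-i},-\max A_i]$ contains $Q_1,\dots,Q_i$ and misses every other remaining block. These caps and their negatives therefore separate each $\pm Q_i$ from every other remaining block.

It remains to compare $B$ with $-B$ when $o\in B\ne-B$. The set $B\setminus\{o\}$ is empty or, up to sign, equals $A_{t+1}$ or $A_{t+2}\cup-A_{t+1}$. It lies in an open semicircle, so the two hulls meet only at the centre. ∎

*Proof of (b).* Call an arc of $\pi$ a *bridge* if it lies neither in $[m]$ nor in $-[m]$. The bridges are:

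- the arcs $(-r_j,r_i)$, where $A_i$ and $A_j$ are partners;
- in type $C$, the arc $(-r_l,r_l)$, where $A_l$ is central;
- in types $B$ and $D$, arcs $(z,r_l)$ and $(-r_l,-z)$, where $A_l$ is central and $z$ is a middle point in its block.

The positive ends of bridges are exactly $r_1,\dots,r_k$. So $\pi$ has a nesting with inner arc in $[m]$ if and only if its half has a nesting. By symmetry, the same holds for inner arcs in $-[m]$.

If the inner arc of a nesting is a bridge, the outer arc has the form $(-r_j,r_i)$. It encloses $(z,r_l)$ exactly when $l<i$, and $(-r_l,-z)$ exactly when $l<j$. So in types $B$ and $D$, these nestings are absent exactly when the central blocks come last.

Given this, the bridges $(-r_j,r_i)$ match $-r_p<\dots<-r_1$ with $r_1<\dots<r_p$. Here $p=k$ in type $C$, and $p$ is the number of noncentral open blocks in types $B$ and $D$. No two of these bridges nest exactly when the matching preserves order, that is, when $i+j=p+1$ for each of them. This is (M) in type $C$, and (E) in types $B$ and $D$. ∎

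## 4. Proof of the theorem

Let $\pi\in\mathrm{NC}(X)$. By Lemmas 1 and 2(a), its forest carries the stack numbering and its list has the form (M).

> **The map $\Phi$.** In types $B$ and $D$, move the trees of the central blocks to the end of the forest, keeping their order. In type $C$, move nothing. Give the resulting forest the queue numbering. Let $u(x)$ be the new number of node $x$, and put $\Phi(\pi)=u(\pi)$.

The blocks of the half of $u(\pi)$ are the renumbered branches. So this half is the nonnesting half that Lemma 1 assigns to the new forest. Relabelling by $u$ preserves partners and central blocks, so the list of $u(\pi)$ has the form required in Lemma 2(b). Hence $\Phi(\pi)\in\mathrm{NN}(X)$.

In the other direction, start from a nonnesting partition. Put its central trees in the middle of $T_1,\dots,T_k$, keeping their order, and relabel by the stack numbering. By Lemmas 1 and 2 the result is noncrossing.

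Performing the two operations in either order returns every tree to its place. By the uniqueness in Lemma 1, it also returns every node to its original number. So the two maps are mutually inverse. ∎

### Examples

We write a branch as a sequence, and put the right subtree of a node in parentheses after that node. Central trees are in bold. Both inputs are examples from [10], and in both $T_0$ is empty.

In type $B_{10}$, let $\pi$ have blocks $\pm\{1,4,5,-10\}$, $\pm\{2,3\}$, $\pm\{6\}$, $\pm\{8\}$ and $\{\pm7,\pm9\}$. The forest changes as follows:
$$1\,(2\ 3)\ 4\ 5\,(6)\ \big|\ \mathbf{7\,(8)\ 9}\ \big|\ 10
\quad\longmapsto\quad
1\,(2\ 7)\ 6\ 9\,(10)\ \big|\ 3\ \big|\ \mathbf{4\,(5)\ 8}.$$
So $\Phi(\pi)$ has blocks $\pm\{1,6,9,-3\}$, $\pm\{2,7\}$, $\pm\{10\}$, $\pm\{5\}$ and $\{\pm4,\pm8\}$. The minima of the closed blocks have changed, so $\Phi$ differs from the bijection of [7], which preserves them.

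In type $D_{10}$, let $\pi$ have blocks $\pm\{1,2,-8\}$, $\pm\{-3,-5,6,7,o\}$, $\pm\{4\}$ and $\pm\{9\}$. Then
$$1\ 2\ \big|\ \mathbf{3\,(4)\ 5}\ \big|\ \mathbf{6\ 7}\ \big|\ 8\,(9)
\quad\longmapsto\quad
1\ 7\ \big|\ 2\,(3)\ \big|\ \mathbf{4\,(5)\ 8}\ \big|\ \mathbf{6\ 9}.$$
So $\Phi(\pi)$ has blocks $\pm\{1,7,-2\}$, $\pm\{-4,-8,6,9,o\}$, $\pm\{5\}$ and $\pm\{3\}$.

### A remark on the definition in type $D$

The arXiv version of [10] adopts the standard type $D$ models but restates them as follows. Merge the blocks of $\pm o$, delete $\pm o$, and require the resulting partition $\pi'$ to be noncrossing (or nonnesting) of type $B_{n-1}$.

Read literally, this is a different condition. For example, it admits $\pm\{1,-2,3,o\}$ as noncrossing, although the two hulls overlap. The theorem holds under that reading too. Apply to $\pi$ the permutation $u$ that the type $B$ bijection assigns to $\pi'$. Since $u(\pi)'=\Phi(\pi')$, the image determines $\pi'$, hence $u$, hence $\pi$. The same recipe with $\Phi^{-1}$ gives the inverse map.

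## 5. Kim's question

Biane, Goodman and Nica [5] showed that the noncrossing partitions of type $B_n$ form an $(n+1)$-fold cover of the noncrossing partitions of $[n]$. Kim [10, §9] asked for a natural nonnesting analogue. Concatenating forests gives one. Let $\mathrm{NN}(m)$ denote the set of ordinary nonnesting partitions of $[m]$.

**Corollary.** *There is an explicit bijection*
$$\mathrm{NN}(n)\times\{0,\dots,n\}\to\mathrm{NN}(B_n),\qquad(\sigma,g)\mapsto\pi,$$
*such that the type of $\pi$ consists of the sizes of the blocks of $\sigma$ whose maximum is not $g$. There is also an explicit bijection $\mathrm{NN}(n-1)\times[3n-2]\to\mathrm{NN}(D_n)$.*

*Proof.* Cut a partition $\sigma$ of $[m]$ between $g$ and $g+1$, where $0\le g\le m$. Number each side outward from the cut, and declare open the pieces of the $t$ blocks that were cut. This gives two halves, possibly empty.

As in the proof of Lemma 2(b), $\sigma$ is nonnesting exactly when both halves are nonnesting and, for each $i$, the $i$th open block on the right is joined to the $(t+1-i)$th on the left. By Lemma 1, the pairs $(\sigma,g)$ with $\sigma\in\mathrm{NN}(m)$ therefore correspond to pairs of forests with $m$ nodes in total: $(T_0,\dots,T_t)$ on the right and $(U_0,\dots,U_t)$ on the left. Form the single forest
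$$(T_0,\ T_1,\dots,T_t,\ U_1,\dots,U_t,\ U_0),$$
omitting $U_0$ if it is empty. Every forest with $m$ nodes arises exactly once, because the parity of the number of trees shows whether $U_0$ was omitted.

In type $B$ there is at most one central block. So by Lemmas 1 and 2(b), each forest belongs to exactly one nonnesting partition $\pi$. The form (E) pairs the root branch of $T_i$ with that of $U_{t+1-i}$, just as $\sigma$ does. The tree $U_0$ is nonempty exactly when $g$ is the maximum of a block of $\sigma$, and that block becomes the positive half of the zero block. This proves the first statement.

In type $D$, take $m=n-1$. A forest with $k=0$, which means $g=0$, belongs to one nonnesting partition. Every other forest belongs to three:

- If $k$ is odd, the block of $o$ is $\{o\}\cup A_k$, or $\{o\}\cup-A_k$, or the zero block $\{\pm o\}\cup A_k\cup-A_k$.
- If $k$ is even, it is $\{o\}$, or $\{o\}\cup A_{k-1}\cup-A_k$, or $\{o\}\cup A_k\cup-A_{k-1}$.

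So each $\sigma$ accounts for exactly $1+3(n-1)=3n-2$ partitions. ∎
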